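\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\hypersetup{hidelinks}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{situation}[definition]{Situation}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
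\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Fit}{Fit}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coker}{coker}

\title{Termination of blow-up algorithms for graded unipotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the blow-up algorithms used to construct quotients by a graded unipotent group $U\rtimes\Gm$. Qiao proved that one such algorithm terminates when $U$ is additive with one grading weight, in characteristic zero. We prove termination for every $U$ in every characteristic, with a sharp bound on the number of steps. This proves a conjecture of B\'erczi-Doran-Hawes-Kirwan. We also treat the algorithm which blows up the locus of maximal stabilisers. It terminates if this locus has its natural scheme structure. With the reduced structure it can run forever, already for $U=\Ga$ acting on an affine space.
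\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We work over an algebraically closed field $\Bbbk$ of arbitrary characteristic. A \emph{graded unipotent group} is a smooth connected unipotent group $U$ with an action of $\Gm$ by automorphisms whose weights $c_1,\dots,c_r$ on $\fu:=\mathrm{Lie}(U)$ are positive. Then $\Bbbk[U]$ is a graded polynomial ring with generators of degrees $c_1,\dots,c_r$. We put $\hat U:=U\rtimes\Gm$.

\begin{situation}\label{sit}
Let $\pi:C\to S$ be an affine cone of varieties, so that $C=\Spec_S\cA$ for a graded algebra $\cA=\bigoplus_{n\geq0}\cA_n$ with $\cA_0=\cO_S$. We identify $S$ with the zero section $Z\subseteq C$. Let a graded unipotent group $U$ act on $C$ over $S$, with a co-action $\sigma:\cA\to\Bbbk[U]\otimes\cA$ that preserves degrees. Thus $\hat U$ acts on $C$.
\end{situation}

\begin{remark}
One example is the open Bia\l ynicki-Birula stratum of a linear $\hat U$-action on a projective variety. Others are the irreducible components of the cones $Y_\beta^{\mathrm{ss}}\to Z_\beta^{\mathrm{ss}}$ attached to unstable strata in reductive GIT, with no restriction on the parabolic subgroup (cf. \cite[Section 1.1]{Qia24}).
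\end{remark}

\subsection{Earlier work}

Quotients by $U$ and $\hat U$ were constructed in \cite{BDHK18}, \cite{BDHK16}, \cite{Qia22} and \cite{HHJ26} under conditions on stabilisers. By \cite{Mod25} and \cite{CM26}, it is enough in any characteristic that the stabiliser group scheme of $U$ be flat over $C$. We then say that $C$ has \emph{flat stabilisers}. In characteristic zero this means that $\dim\Stab_U$ is constant.

B\'erczi, Doran, Hawes and Kirwan \cite{BDHK16} proposed to improve the stabilisers by two kinds of blow-ups. The first follows Kirwan's partial desingularisation \cite{Kir85} (see also \cite{ER21}): one repeatedly blows up the locus where the $\hat U$-stabiliser is largest. Cooper and Modin \cite{CM26} record that the proof that this works has a gap. They also mention forthcoming work of Rydh on reduction of stabilisers for non-reductive good moduli spaces, which we have not seen.

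The second proposal is a conjecture, which we take in the formulation of \cite[Section 1.2]{Qia24}. In characteristic zero, repeatedly blowing up $\overline{U.Z}$ should lead to
\begin{equation}\label{eq:relaxed}
\min_{x\in C}\dim\Stab_{U_i}(x)=\min_{z\in Z}\dim\Stab_{U_i}(z)
\end{equation}
for all members $U_i$ of a suitable chain of subgroups. We use the subgroups $U_{\geq i}$ whose Lie algebras are the sums of the weight spaces of weight at least $i$. Once \eqref{eq:relaxed} holds for this chain, one more blow-up makes the stabiliser dimensions constant \cite{Qia22}.

The closest work is \cite{Qia24}. It proves the conjecture when $c_1=\dots=c_r$, by means of an algorithm that alternates two modifications, and it leaves the case of several weights open. Its termination proof uses a lexicographic index and gives no bound on the number of steps.

\subsection{Main results and layout}

Let $\cJ\subseteq\cA$ be a non-zero homogeneous $U$-invariant ideal, and let $m=\ord\cJ$ be the least degree with $\cJ_m\ne0$. Since $\sigma$ preserves degrees, $\cJ_m$ consists of invariants. As in \cite{Qia24}, the \emph{modification with centre $\mathbb V(\cJ)$} is the open Bia\l ynicki-Birula stratum $C'$ of $\mathrm{Bl}_{\cJ}C$. Over an affine open subset of $S$ it is given by
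\[
C'=\bigcup_{0\ne a\in J_m}\Spec A[J/a]\ \xrightarrow{\ \pi'\ }\ S'=\Proj\bigoplus_{k\geq0}(J_m)^k .
\]
It is again in Situation \ref{sit}, the morphism $C'\to C$ is equivariant and birational, and $S'\to S$ is projective. We call $m$ the \emph{degree} of the modification.

For a closed subscheme $W\subseteq Z$, let $\overline{U.W}$ be the scheme theoretic image of $U\times W\to C$. We use three centres of this form.
\begin{itemize}
\item \emph{Modification I}: $W$ is the locus where the stabilisers of points of $Z$ fail to form a flat family, with a determinantal scheme structure (Section \ref{sec:I}).
\item \emph{Modification II}: $W=Z$ (Section \ref{sec:II}).
\item \emph{Modification III}: $W=Z^{\max}$ is the locus of largest stabilisers, with its scheme structure as a union of flattening strata (Section \ref{sec:III}).
\end{itemize}

Progress is measured by one integer, the \emph{defect} $\delta(\pi)\in\mathbb N$. Restrict the stabiliser group scheme to the curve $t\mapsto t.x$, $t\in\mathbb A^1$, where $x$ is the generic point of $C$. Then $t^{\delta(\pi)}$ is the least power of $t$ that kills the torsion in its coordinate ring. In characteristic zero the defect can be read off from two Fitting ideals (Proposition \ref{prop:defect0}).

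\begin{theorem*}[Theorem \ref{thm:A}]
In Situation \ref{sit}, run the following loop.
\begin{itemize}
\item[(i)] Apply Modification I.
\item[(ii)] Stop if the defect is zero. Otherwise apply Modification II and go to \textup{(i)}.
\end{itemize}
The loop terminates, and its output has flat stabilisers and a geometric $U$-quotient. The degrees $m_1,\dots,m_N\geq1$ of the Modifications II satisfy
\[
m_1+\dots+m_N=\delta(\pi),
\]
where $\pi$ is the input. The resulting bound $N\leq\delta(\pi)$ is sharp, and no sequence of modifications of smaller total degree gives flat stabilisers. In characteristic zero, $N$ applications of Modification II alone give \eqref{eq:relaxed} for all $U_{\geq i}$.
\end{theorem*}

For one weight in characteristic zero, this loop is exactly the algorithm of \cite{Qia24}. For the blow-ups of maximal stabilisers, the answer depends on the scheme structure of the centre.

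\begin{theorem*}[Theorems \ref{thm:B} and \ref{thm:C}]
In Situation \ref{sit}, finitely many applications of Modification III give flat stabilisers. In characteristic zero at most $\delta(\pi)+\dim U$ are needed, and this is sharp. If the centres are given their reduced structure, then the procedure never stops for a certain action of $\Ga\rtimes\Gm$ on an affine space.
\end{theorem*}

For smooth $C$ in characteristic zero, Theorem \ref{thm:B} also gives a version in which all centres are smooth.

The positive results rest on one formula, Proposition \ref{prop:colon}. If the stabilisers are flat over $W$, then the modification along $\overline{U.W}$ replaces the ideal $\fh$ of the stabiliser by $(\fh:a)$, where $a$ is an equation of the exceptional divisor. The way the defect then drops is reminiscent of N\'eron's smoothening process \cite[Section 3.3]{BLR90}.

Section \ref{sec:prelim} introduces the invariants and proves this formula. Section \ref{sec:main} deduces the main theorems from properties of the three modifications, which are proved in Sections \ref{sec:I}--\ref{sec:III}. Section \ref{sec:red} constructs the counterexample. The appendix proves a freeness statement.

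\subsection{A working example}

The following example attains both bounds. It is verified in Sections \ref{sec:exII} and \ref{sec:exIII}.

\begin{example}\label{ex}
Let $U=\Ga^r$, $r\geq1$, with any positive weights $c_1,\dots,c_r$, and let $e\geq1$. Put
\[
A=\Bbbk[s,x_1,\dots,x_r,f_1,\dots,f_r],\qquad \deg s=1,\quad\deg x_i=e,\quad\deg f_i=e+c_i .
\]
Let $u\in U$ act by $f_i\mapsto f_i+u_ix_i$, fixing $s$ and the $x_i$. Then $\delta(\pi)=e$. The loop above applies Modification II exactly $e$ times. The procedure by Modification III takes exactly $e+r$ steps.
\end{example}

\subsection*{Convention}
Varieties are integral, separated and of finite type over $\Bbbk$. Points need not be closed. Over an affine base we write $A,J,\dots$ for the sections of $\cA,\cJ,\dots$. For a $\Bbbk$-algebra $T$ we put $T[U]:=\Bbbk[U]\otimes T$.

\section{Preliminaries}\label{sec:prelim}

We are in Situation \ref{sit} throughout. In local statements $S$ is affine.

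\subsection{Stabiliser schemes}

For $g\in A$ put $\partial g:=\sigma(g)-1\otimes g$. The stabiliser of a point $x:A\to T$ is the spectrum of
\[
F_x:=T[U]/\fh_x,\qquad \fh_x:=\langle\partial g:g\in A\rangle\subseteq T[U].
\]
It is enough to let $g$ run through algebra generators of $A$. Let $\cF$ be the graded $\cA$-algebra obtained from the identity point of $C$, and let $\overline\cF:=\cF/\cA_{>0}\cF$ be its restriction to $Z$. The pieces $\overline\cF_n$ are coherent on $S$. We say that the stabilisers are \emph{flat over} a subscheme $Y\subseteq C$ if $\cF|_Y$ is flat.

As in \cite{Qia24}, let $\cQ:=\coker(\Omega_{\cA/\cA_0}\to\fu^*\otimes\cA)$ be the cokernel of the infinitesimal action.

\begin{lemma}\label{lem:sym}
In characteristic zero, $\exp:\fu\to U$ induces $\cF\cong\Sym\cQ$. In particular the stabilisers are flat over $Y$ if and only if $\cQ|_Y$ is locally free.
\end{lemma}
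\begin{proof}
Let $x:A\to T$ be a point and $\mathfrak p=\ker(A\otimes T\to T)$. An element $\xi\in\fu\otimes T$ acts on $A\otimes T$ as a locally nilpotent derivation. The element $\exp\xi$ fixes $x$ if and only if it preserves $\mathfrak p$. By the exponential and logarithm series this is equivalent to $\xi\mathfrak p\subseteq\mathfrak p$, that is, to $x(\xi g)=0$ for all $g\in A$. These linear equations in $\xi$ define $\Spec\Sym x^*\cQ$.
\end{proof}

\subsection{Orbit algebras}

Let $T$ be a Noetherian $\mathbb N$-graded $\Bbbk$-algebra. An \emph{orbit algebra} over $T$ is a graded $T$-subalgebra $B\subseteq T[U]$ which is stable under left translations, meaning that the comultiplication $\Delta$ maps $B$ into $\Bbbk[U]\otimes B$. Let $B^+$ be the ideal of elements of $B$ that vanish at the identity, and put $F_B:=T[U]/B^+T[U]$.

A graded point $x:A\to T$ gives an orbit algebra $B_x$, spanned over $T$ by the functions $u\mapsto g(u.x)$ for $g\in A$. We have $F_{B_x}=F_x$. The next statement is proved in the appendix.

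\begin{proposition}\label{prop:free}
If $F_B$ is flat over $T$, then $T[U]\cong B\otimes_TF_B$ as graded $B$-modules. Moreover $T[U]$ is faithfully flat over $B$ and contains $B$ as a direct summand.
\end{proposition}

\begin{corollary}\label{cor:sweep}
Suppose that the stabilisers are flat over a closed subscheme $W\subseteq Z$, and let $V=\overline{U.W}$. Then $U\times W\to V$ is faithfully flat, the morphism
\[
U\times V\to V\times_SV,\qquad(u,v)\mapsto(u.v,v),
\]
is flat, and the stabilisers are flat over $V$.
\end{corollary}
\begin{proof}
The coordinate ring of $V$ is the orbit algebra of $W\to C$, so the first claim is Proposition \ref{prop:free}. The second can be checked after the base change $U\times W\to V$ in the second factor. The morphism then becomes
\[
U\times U\times W\to V\times U,\qquad(u,u',w)\mapsto(uu'.w,u'),
\]
which is flat by the first claim and the substitution $u\mapsto uu'^{-1}$. Restriction to the diagonal of $V\times_SV$ gives the third claim.
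\end{proof}

\subsection{Stabilisers on the zero section}

Let $B$ be an orbit algebra over a field, placed in degree zero. By Proposition \ref{prop:free} and faithfully flat descent, $B$ is Noetherian and regular. It is therefore a polynomial ring on homogeneous generators, of degrees $w_1,\dots,w_b$ say. We call this multiset the \emph{type} of $B$. The ring $F_B$ is a complete intersection of dimension $r-b$, with Hilbert series
\begin{equation}\label{eq:hilb}
\frac{\prod_i(1-t^{w_i})}{\prod_j(1-t^{c_j})}\ \sim\ \frac{\prod_iw_i}{\prod_jc_j}\,(1-t)^{-(r-b)}\qquad(t\to1^-).
\end{equation}
The type and the Hilbert functions of $B$ and of $F_B$ determine one another.

\begin{definition}
The \emph{size} of $B$ is $\iota(B):=r-b$ in characteristic zero. In positive characteristic it is the pair $\iota(B):=(r-b,\prod_iw_i)$, ordered lexicographically. The type and size $\iota(z)$ of a point $z\in Z$ are those of $B_z$. We write $h_z$ for the Hilbert function of $F_z$.
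\end{definition}

In both cases sizes are well ordered, and \eqref{eq:hilb} shows that $h_y\geq h_z$ implies $\iota(y)\geq\iota(z)$.

\begin{lemma}\label{lem:size}
Let $z\in Z$.
\begin{itemize}
\item[(i)] Let $B$ be an orbit algebra over a field $\kappa\supseteq\kappa(z)$ with $B\supsetneq B_z\otimes\kappa$. Then $\iota(B)<\iota(z)$.
\item[(ii)] If $z$ is a specialisation of $y\in Z$, then over some field $\kappa\supseteq\kappa(z)$ there is an orbit algebra $B\supseteq B_z\otimes\kappa$ of the same type as $y$.
\item[(iii)] Only finitely many types occur on $Z$. If a type has the maximal size that occurs, then its points form a closed subset.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The Hilbert functions differ, so $F_B$ is a proper quotient of $F_z\otimes\kappa$. In characteristic zero the latter is a domain by Lemma \ref{lem:sym}, and the dimension drops. In general it is a complete intersection, hence unmixed, so each of its non-zero ideals is a module of full dimension. Thus either the order of the pole in \eqref{eq:hilb} or the leading coefficient drops.

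(ii) Assume $z\ne y$. Choose a discrete valuation ring $R$ of $\kappa(y)$ dominating the local ring of $\overline{\{y\}}$ at $z$, and let $\kappa$ be its residue field. Then $\widetilde B:=B_y\cap R[U]$ is an orbit algebra over $R$ which contains the image of $A$. Each $\widetilde B_n$ is a direct summand of $R[U]_n$ of rank $\dim(B_y)_n$. Take $B=\widetilde B\otimes_R\kappa$.

(iii) By generic flatness, $Z$ is a finite union of locally closed subvarieties over which the stabilisers are flat, and the type is constant on each. So the points of a given type form a constructible set. If the size is maximal, this set is stable under specialisation by (i) and (ii).
\end{proof}

If $z'\in Z'$ lies over $z\in Z$ in any modification, then $B_{z'}\supseteq B_z\otimes\kappa(z')$. Hence
\begin{equation}\label{eq:mono}
\iota(z')\leq\iota(z),\qquad\text{with equality only if }h_{z'}=h_z .
\end{equation}

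\subsection{The defect}

Let $K$ be the function field of $C$, placed in degree zero, and let $\deg t=1$. The \emph{generic ray} is the graded point
\[
\gamma:A\to K[t],\qquad\sum_ng_n\mapsto\sum_ng_nt^n .
\]
At $t=1$ it gives the generic point of $C$, and at $t=0$ the generic point of $Z$. The $t$-power torsion of $F_\gamma$ is an ideal in a Noetherian ring, so some power of $t$ kills it.

\begin{definition}
The \emph{defect} $\delta(\pi)$ is the least $e\in\mathbb N$ such that $t^e$ kills the $t$-power torsion of $F_\gamma$.
\end{definition}

The defect does not change when $S$ is replaced by a dense open subset. A modification of degree zero is an isomorphism over $S\setminus\mathbb V(\cJ_0)$, so it preserves the defect.

\begin{proposition}\label{prop:flat}
The stabilisers are flat over $C$ if and only if they are flat over $Z$ and $\delta(\pi)=0$.
\end{proposition}
\begin{proof}
Necessity follows by base change. Conversely, the modules $\overline F_n$ are projective, so there is a graded $A_0$-linear section $\overline F\to F$. By the graded Nakayama lemma it induces a surjection $\alpha:A\otimes_{A_0}\overline F\to F$. Its base change $K[t]\otimes_{A_0}\overline F\to F_\gamma$ is an isomorphism modulo $t$. Since $F_\gamma$ has no $t$-torsion, the graded kernel $M$ of this base change satisfies $M=tM$, so $M=0$. Finally $A\otimes_{A_0}\overline F$ embeds in $K[t]\otimes_{A_0}\overline F$, because $\gamma$ is injective and $\overline F$ is flat. So $\alpha$ is an isomorphism.
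\end{proof}

\begin{proposition}\label{prop:defect0}
In characteristic zero, let $d=\min_{x\in C}\dim\Stab_U(x)$. Then
\[
\delta(\pi)=\ord\Fit_d(\cQ)-\ord\Fit_{d+1}(\cQ).
\]
Moreover the following are equivalent: $\delta(\pi)=0$; equation \eqref{eq:relaxed} holds for $U$; equation \eqref{eq:relaxed} holds for every $U_{\geq i}$.
\end{proposition}
\begin{proof}
The module $\gamma^*\cQ$ is graded and has rank $d$ at $t=1$. Therefore
\[
\gamma^*\cQ\cong K[t]^{d}\oplus\bigoplus_{j=1}^kK[t]/(t^{e_j}),\qquad1\leq e_1\leq\dots\leq e_k .
\]
By Lemma \ref{lem:sym} we have $\delta(\pi)=e_k$, read as $0$ if $k=0$. A non-zero homogeneous ideal $\cI\subseteq\cA$ generates $(t^{\ord\cI})$ in $K[t]$, and the formula follows. The fibre at $t=0$ shows that $d+k=\min_Z\dim\Stab_U$, so the first two conditions are equivalent.

If $k=0$, the Lie algebra stabilisers $\mathfrak s(t)\subseteq\fu\otimes K$ along $\gamma$ form a subbundle, and $\mathfrak s(t)=t.\mathfrak s(1)$ for $t\ne0$. Hence $\mathfrak s(0)$ is the span of the lowest weight components of the elements of $\mathfrak s(1)$. So $\mathfrak s(0)$ and $\mathfrak s(1)$ meet each $\mathrm{Lie}(U_{\geq i})\otimes K$ in subspaces of equal dimension, which is the third condition. The third condition contains the second, as $U_{\geq1}=U$.
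\end{proof}

\begin{remark}
When $k\geq1$, the index $e(\pi)$ of \cite{Qia24} is the smallest exponent $e_1$, and the defect is the largest.
\end{remark}

\subsection{Stabilisers along a modification}

Consider a chart $A'=A[J/a]$ of a modification. Let $x':A'\to T$ be a point such that $a$ is not a zero divisor in $T$, and let $x=x'|_A$.

\begin{proposition}\label{prop:colon}
We have $\fh_x\subseteq\fh_{x'}\subseteq(\fh_x:a)$ in $T[U]$. If the centre is $\overline{U.W}$ and the stabilisers are flat over $W$, then
\[
\fh_{x'}=(\fh_x:a),\qquad\text{that is,}\qquad F_{x'}=F_x/\{f\in F_x:af=0\}.
\]
\end{proposition}
\begin{proof}
Put $P=T[U]$. Since $a$ is invariant, $a\,\partial(g/a)=\partial g$ for $g\in J$. Hence
\begin{equation}\label{eq:ah}
a\fh_{x'}=a\fh_x+\langle\partial g:g\in J\rangle\subseteq\fh_x ,
\end{equation}
which gives the first claim. For the second we must show that $\fh_x\cap aP=a\fh_{x'}$.

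Let $D=A\otimes_{A_0}T$, and make $P$ a $D$-algebra by $g\otimes\tau\mapsto\sigma(g)\tau$. Consider the ideals
\[
\fd:=\ker(D\to T)=\langle g\otimes1-1\otimes g:g\in A\rangle,\qquad\fn:=\langle J\otimes1,\ 1\otimes a\rangle .
\]
Then $\fd P=\fh_x$. Also $\fn P=aP$, because $J$ is invariant and $JT=aT$.

Let $V=\mathbb V(J)$. The homomorphism $D/\fn\to P/aP$ is the base change of $U\times V\to V\times_SV$ along $\Spec(T/aT)\to V$ in the second factor. It is flat by Corollary \ref{cor:sweep}. Applying flatness to the ideal $\fd/(\fd\cap\fn)$ of $D/\fn$, we find that
\[
\big(\fd/(\fd\cap\fn)\big)\otimes_DP\to P/aP
\]
is injective. Therefore $\fh_x\cap aP=(\fd\cap\fn)P$.

Let $\mathfrak j:=\langle g\otimes1-1\otimes g:g\in J\rangle\subseteq\fd$. Then $\fn=\mathfrak j+(1\otimes a)D$. Since $a$ is not a zero divisor in $D/\fd=T$, we get
\[
\fd\cap\fn=\mathfrak j+\big(\fd\cap(1\otimes a)D\big)=\mathfrak j+(1\otimes a)\fd .
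\]
By \eqref{eq:ah}, this ideal generates $a\fh_{x'}$ in $P$.
\end{proof}

\section{Main theorems}\label{sec:main}

\subsection{GIT with flat stabilisers}

The existence of the following quotient is known; see \cite{BDHK16}, \cite{Qia22}, \cite{Mod25}, and \cite{CM26} for this generality. We include a short proof.

\begin{theorem}\label{thm:quot}
Suppose that $C$ has flat stabilisers. Then $C/U:=\Spec_S\cA^U$ is an affine cone of varieties, and $C\to C/U$ is a universal geometric quotient. Locally on $S$ it is a projection $\mathbb A^b\times C/U\to C/U$. Consequently $\Proj_S\cA^U$ is a geometric $\hat U$-quotient of $C\setminus U.Z$, projective over $S$.
\end{theorem}
\begin{proof}
We work near a closed point $z\in Z$. Let $B\subseteq A[U]$ be the orbit algebra of the identity point, and let $R=\Spec B\subseteq C\times_SC$. By Proposition \ref{prop:free} the morphism $U\times C\to R$ is faithfully flat, so $R$ is the equivalence relation defined by the action in the fppf topology. By the same proposition, $B$ is a projective $A$-module and $B\otimes_A\kappa(z)=B_z$.

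Choose homogeneous $f_1,\dots,f_b\in A$ whose images are free generators of $B_z$. The graded homomorphism $A[X_1,\dots,X_b]\to B$, $X_i\mapsto\sigma(f_i)$, is an isomorphism at $z$. As $B$ is a finitely generated algebra, the homomorphism becomes surjective after shrinking $S$. Modulo $A_{>0}$ it is then, in each degree, a surjection between projective $A_0$-modules of equal rank. Its kernel is a direct summand which vanishes modulo $A_{>0}$, so it is zero.

Thus $(y,x)\mapsto(f(y),x)$ is an isomorphism $R\to\mathbb A^b\times C$. Put $Y=\mathbb V(f_1,\dots,f_b)$. Each scheme-valued point $x$ of $C$ is equivalent to a unique point $\varphi(x)$ of $Y$. The morphism $(f,\varphi):C\to\mathbb A^b\times Y$ is an isomorphism, and $R=C\times_YC$. Hence $\varphi$ is a universal geometric quotient and $\cO(Y)=A^U$. The preimage of the zero section of $C/U$ is $U.Z$, which gives the last claim.
\end{proof}

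\subsection{Alternating Modifications I and II}

\begin{theorem}\label{thm:A}
Let $\pi:C\to S$ be as in Situation \ref{sit}. Apply Modification I, and then apply Modification II followed by Modification I for as long as the defect is positive.
\begin{itemize}
\item[(a)] This terminates, and the output has flat stabilisers.
\item[(b)] The degrees $m_1,\dots,m_N$ of the Modifications II are positive, and their sum is $\delta(\pi)$. In particular $N\leq\delta(\pi)$. Equality occurs for every value of the defect.
\item[(c)] Any sequence of modifications of $\pi$ whose output has defect zero has total degree at least $\delta(\pi)$.
\item[(d)] If only Modification II is applied, the defect first vanishes after the same number $N$ of steps. In characteristic zero, \eqref{eq:relaxed} then holds for all $U_{\geq i}$.
\end{itemize}
\end{theorem}
\begin{proof}
Modification I has degree zero, so it preserves the defect. By Proposition \ref{prop:II}, Modification II is defined whenever the defect is positive, and it lowers the defect by exactly its degree, which is positive. This gives termination and the formula in (b). Equality occurs in Example \ref{ex}.

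The output has defect zero. It results from Modification I, so its stabilisers are flat over the zero section by Proposition \ref{prop:I}. Proposition \ref{prop:flat} now gives (a). Part (c) follows from Proposition \ref{prop:II}(i).

Modification II commutes with restriction to dense open subsets of the base, and Modification I is an isomorphism over such a subset. Omitting the Modifications I therefore does not change the degrees $m_j$. Together with Proposition \ref{prop:defect0}, this proves (d).
\end{proof}

\subsection{Blowing up maximal stabilisers}

\begin{theorem}\label{thm:B}
Let $\pi:C\to S$ be as in Situation \ref{sit}. Let $d_{\max}$ and $d_{\min}$ be the extreme values of $\dim\Stab_U$ on $C$.
\begin{itemize}
\item[(a)] Applying Modification III for as long as the stabilisers are not flat is a terminating procedure.
\item[(b)] In characteristic zero it takes at most $\delta(\pi)+d_{\max}-d_{\min}$ steps, and this bound is sharp.
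\item[(c)] In characteristic zero, if $C$ is smooth, then flat stabilisers can be reached by finitely many modifications with smooth centres $\overline{U.W}$, where $W\subseteq Z^{\max}$ is smooth at each stage. The output and its $U$-quotient are smooth.
\end{itemize}
\end{theorem}
\begin{proof}
By \eqref{eq:mono}, no modification increases $\max_Z\iota$. Suppose that the stabilisers are not flat over $C$. If $Z^{\max}\ne Z$, then Modification III preserves the defect and lowers $\max_Z\iota$, by Proposition \ref{prop:III}. If $Z^{\max}=Z$, then the stabilisers are flat over $Z$, so the defect is positive by Proposition \ref{prop:flat}. In this case Modification III is Modification II, and it lowers the defect. Each case can occur only finitely often, which proves (a).

The second case occurs at most $\delta(\pi)$ times. In characteristic zero $\max_Z\iota$ stays between $d_{\min}$ and $d_{\max}$, so the first case occurs at most $d_{\max}-d_{\min}$ times. Example \ref{ex} attains the sum. This proves (b).

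For (c), use Proposition \ref{prop:smooth} in the first case. In the second case $Z=C^{\Gm}$ is smooth, so $\overline{U.Z}$ is smooth by Corollary \ref{cor:sweep}. The quotient of the output is smooth by Theorem \ref{thm:quot}.
\end{proof}

\begin{remark}
The centres of Modifications I, II and III involve no choices. So if the action extends to a group $U\rtimes L$ in which $L$ centralises $\Gm$, then $U\rtimes L$ acts on the outputs of Theorems \ref{thm:A} and \ref{thm:B}(a). For the role of smooth centres in computing the cohomology of quotients, see \cite{Ham21}.
\end{remark}

The next theorem is proved in Section \ref{sec:red}.

\begin{theorem}\label{thm:C}
In every characteristic there is an instance of Situation \ref{sit} with the following properties. The group is $U=\Ga$, both $C$ and $S$ are affine spaces, and a general point of $Z$ has trivial stabiliser. No number of modifications with the reduced centres $(\overline{U.Z^{\max}})_{\mathrm{red}}$ gives flat stabilisers.
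\end{theorem}

In that example Modifications I and III coincide. So the scheme structure is also essential in Modification I, even if one is willing to repeat that step.

\section{Modification I}\label{sec:I}

\subsection{Centre of the modification}

Let $\phi:\cA\to\Bbbk[U]\otimes\cO_S$ be the comorphism of $U\times Z\to C$. Its component $\phi_n$ of degree $n$ has rank $\dim(B_z)_n$ at $z$. Let $b_n$ be the generic rank, and let $\cI_n\subseteq\cO_S$ be the non-zero ideal of $b_n\times b_n$-minors of $\phi_n$. Let $E\subseteq\mathbb N$ be the finite set of degrees in the type of the generic point of $Z$. Put
\[
\cI:=\prod_{n\in E}\cI_n,\qquad\cJ:=\phi^{-1}\big(\Bbbk[U]\otimes\cI\big).
\]
Modification I is the modification along $\cJ$, which is the ideal of $\overline{U.W}$ for $W=\mathbb V(\cI)\subseteq Z$. It has degree zero, since $\cJ_0=\cI$.

For one weight $w$ in characteristic zero we have $E\subseteq\{w\}$ and $\coker\phi_w=\cQ|_Z$. Then $\cI$ is the first non-zero Fitting ideal of $\cQ|_Z$, as in \cite{Qia24}.

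\begin{lemma}\label{lem:reg}
The set $Z\setminus\mathbb V(\cI)$ is the largest open subset of $Z$ over which the stabilisers are flat.
\end{lemma}
\begin{proof}
On an open set of flatness the type is the generic one, so $\cI$ is the unit ideal there. Conversely, let $z\notin\mathbb V(\cI)$. Lemma \ref{lem:size}(ii) gives an orbit algebra $B\supseteq B_z\otimes\kappa$ of the generic type. The two algebras agree in the degrees $n\in E$, and $B$ is generated in these degrees. So they are equal, and $z$ has the generic type. Each $\overline\cF_n$ thus has constant rank on the reduced scheme $Z\setminus\mathbb V(\cI)$, and is locally free there.
\end{proof}

\subsection{Statement and proof}

The use of Cramer's rule below is taken from \cite{Qia24}. Lemma \ref{lem:reg} allows us to apply it to $\phi$ in place of the Lie algebra action.

\begin{proposition}\label{prop:I}
After Modification I, the stabilisers are flat over $Z'$.
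\end{proposition}
\begin{proof}
The set $E$ and the ranks $b_n$ are the same for $C'$ as for $C$. By Lemma \ref{lem:reg}, it suffices to show that $\phi'_n$ has rank $b_n$ everywhere for $n\in E$.

The variety $C'$ is covered by the charts $A'=A[J/a]$ with $a=\prod_{n\in E}a_n$, where $a_n$ is a non-zero $b_n\times b_n$-minor of $\phi_n$. Fix $n\in E$ and write
\[
a_n=\det\big(\lambda_i\phi(g_j)\big)_{1\leq i,j\leq b_n},
\]
with $g_j\in A_n$ and linear forms $\lambda_i$ on $\Bbbk[U]_n$. Let $\tilde g_i\in A_n$ be the determinant obtained by replacing the $i$th row by $(g_1,\dots,g_{b_n})$. For any linear form $\lambda$, the element $\lambda\phi(\tilde g_i)$ is the determinant above with $\lambda$ in place of $\lambda_i$. Hence
\[
\phi(\tilde g_i)\in\Bbbk[U]_n\otimes I_n,\qquad\lambda_k\phi(\tilde g_i)=\begin{cases}a_n,&k=i,\\0,&k\ne i.\end{cases}
\]
The first relation gives $(a/a_n)\tilde g_i\in J$, so $\tilde g_i/a_n\in A'_n$. The second shows that $\big(\lambda_k\phi'(\tilde g_i/a_n)\big)_{k,i}$ is the identity matrix.
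\end{proof}

\section{Modification II}\label{sec:II}

\subsection{Centre of the modification}

The centre is the closed subvariety $\overline{U.Z}$, with ideal $\cJ=\ker\phi\subseteq\cA_{>0}$. We do not assume that the stabilisers are flat over $Z$.

\subsection{Statement and proof}

\begin{proposition}\label{prop:II}
\leavevmode
\begin{itemize}
\item[(i)] Every modification of degree $m$ satisfies $\delta(\pi')\geq\delta(\pi)-m$.
\item[(ii)] If $\delta(\pi)>0$, then $\overline{U.Z}\ne C$. Modification II then has degree $m\geq1$ and satisfies $\delta(\pi')=\delta(\pi)-m$.
\end{itemize}
\end{proposition}
\begin{proof}
On any chart $A[J/a]$, the generic ray $\gamma'$ of $C'$ extends $\gamma$ and sends $a$ to a unit times $t^m$. Proposition \ref{prop:colon} gives $t^m\fh_{\gamma'}\subseteq\fh_\gamma\subseteq\fh_{\gamma'}$. So the kernel of $F_\gamma\to F_{\gamma'}$ is killed by $t^m$, which proves (i).

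For (ii) we may shrink $S$, and so assume that the stabilisers are flat over $Z$. By Corollary \ref{cor:sweep} they are flat over $V=\overline{U.Z}$. As $\delta(\pi)>0$, this forces $V\ne C$. We have $m\geq1$ because $J_0=0$. Proposition \ref{prop:colon} gives $F_{\gamma'}\cong t^mF_\gamma$ as $K[t]$-modules. Hence
\[
\delta(\pi')=\max\{\delta(\pi)-m,\,0\}.
\]

It remains to prove $m\leq\delta(\pi)$. The ray maps $\Spec K[t]/(t^m)$ into $V$. So $F_\gamma/t^mF_\gamma$ is flat, hence free, over $K[t]/(t^m)$. Let $f\ne0$ be a homogeneous torsion element of $F_\gamma$ of least degree. Then $f\notin tF_\gamma$, and freeness gives $t^{m-1}f\ne0$. Thus $\delta(\pi)\geq m$.
\end{proof}

\subsection{Modifications in Example \ref{ex}}\label{sec:exII}

We have
\[
F_\gamma=K[t][u_1,\dots,u_r]/\langle t^eu_1,\dots,t^eu_r\rangle ,
\]
so $\delta(\pi)=e$. The zero section is one fixed point. Thus Modification I is the identity, and Modification II has $J=A_{>0}$ and degree one. If $e\geq2$, then $J_1=\Bbbk s$ and
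\[
A'=\Bbbk[s,\ x_1/s,\dots,x_r/s,\ f_1/s,\dots,f_r/s],
\]
which is the same example with $e-1$ in place of $e$. If $e=1$, then $S'=\mathbb P^r$, the ring $A'$ above is one chart of $C'$, and the defect becomes zero. Hence $N=e$.

\section{Modification III}\label{sec:III}

\subsection{Centre of the modification}

By Lemma \ref{lem:size}(iii), the points of maximal size form a closed subset $Z^{\max}\subseteq Z$ on which $h_z$ is locally constant. Near $z\in Z^{\max}$ we give it the scheme structure defined by
\[
\cI^{\max}:=\sum_{n\geq0}\Fit_{h_z(n)-1}(\overline\cF_n).
\]
This ideal vanishes at $y$ exactly when $h_y\geq h_z$, so near $z$ it has the right support. Its stalk at $z$ is generated by the entries of minimal presentation matrices of the modules $\overline\cF_{n,z}$. It is therefore the smallest ideal of $\cO_{S,z}$ modulo which all these modules are free. In particular the stabilisers are flat over $Z^{\max}$.

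Modification III is the modification with centre $\overline{U.Z^{\max}}$. In characteristic zero, Lemma \ref{lem:sym} and the description of the stalks give
\[
\cI^{\max}=\Fit_{d-1}(\cQ|_Z),\qquad d=\max_{z\in Z}\dim\Stab_U(z).
\]

\subsection{Statement and proof}

The proof reduces to dividing a presentation matrix by the ideal of its entries. This operation is familiar from the diagonalisation of homomorphisms by blow-ups (cf. \cite{HL11}).

\begin{proposition}\label{prop:III}
If $Z^{\max}\ne Z$, then Modification III has degree zero and
\[
\max_{Z'}\iota<\max_Z\iota .
\]
\end{proposition}
\begin{proof}
We have $\cJ_0=\cI^{\max}\ne0$, so the degree is zero and $S'$ is the blow-up of $\cI^{\max}$. By \eqref{eq:mono}, it suffices to show that $h_{z'}\ne h_z$ whenever $z'\in Z'$ lies over $z\in Z^{\max}$.

Let $T=\cO_{Z',z'}$, and choose a chart $A[J/a]$ containing $z'$, so that $\cI^{\max}T=aT\ne0$. Let $M_n$ be a minimal presentation matrix of $\overline\cF_{n,z}$. It has $h_z(n)$ rows, and over $T$ it can be written as $M_n=aM_n'$. Since $T$ is a domain, $(\operatorname{im}M_n:a)=\operatorname{im}M'_n$. Proposition \ref{prop:colon}, applied to $\Spec T\to Z'\subseteq C'$, gives
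\[
\overline\cF{}'_{n,z'}=\coker M'_n .
\]
The entries of all the $M_n$ together generate $aT$, so some $M'_n$ has a unit entry. For that $n$ we get $h_{z'}(n)<h_z(n)$.
\end{proof}

\subsection{Smooth centres}

We use order reduction for the marked ideal $(\cI,1)$, in the following form \cite[Theorem 3.69]{Kol07}. Let $\cI^{(0)}$ be a non-zero ideal on a smooth variety $S_0$ of characteristic zero. Then there is a finite sequence of blow-ups $S_{j+1}\to S_j$ along smooth centres $W_j\subseteq\mathbb V(\cI^{(j)})$, with exceptional divisors $E_{j+1}$ and
\[
\cI^{(j+1)}=\cI^{(j)}\cO_{S_{j+1}}(E_{j+1}),
\]
which ends with the unit ideal.

\begin{proposition}\label{prop:smooth}
In characteristic zero, let $C$ be smooth and $Z^{\max}\ne Z$. Then $\max_Z\iota$ can be lowered by finitely many modifications of degree zero with smooth centres $\overline{U.W}$, where $W\subseteq Z^{\max}$ is smooth.
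\end{proposition}
\begin{proof}
Let $d=\max_Z\iota$ and $\cI=\Fit_{d-1}(\cQ|_Z)\ne0$. Let $W\subseteq\mathbb V(\cI)$ be a smooth closed subscheme. By Corollary \ref{cor:sweep} and faithfully flat descent, $\overline{U.W}$ is smooth. So the modification $C'$ along it is smooth, and its base is $S'=\mathrm{Bl}_WS$.

Under the identification $\Bbbk[U]=\Sym\fu^*$, the stabiliser ideals are generated by linear forms (Lemma \ref{lem:sym}). Taking linear parts in Proposition \ref{prop:colon} shows that $\cQ'|_{Z'}$ is the pull-back of $\cQ|_Z$ modulo the elements killed by $a$. At a point of $W$, the module $\cQ|_Z$ has a presentation matrix $M$ with $d$ rows, whose entries generate $\cI$. As in the last proof, $M/a$ presents $\cQ'|_{Z'}$. Hence
\[
\Fit_{d-1}(\cQ'|_{Z'})=\cI\cO_{S'}(E'),
\]
where $E'$ is the exceptional divisor of $S'\to S$.

The base $S\cong C^{\Gm}$ is smooth. By the last formula, the order reduction of $\cI$ on $S$ lifts step by step to a sequence of such modifications. At the end $\Fit_{d-1}$ is the unit ideal, so all stabilisers on the zero section have dimension less than $d$.
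\end{proof}

\subsection{Modifications in Example \ref{ex}}\label{sec:exIII}

The first $e$ steps are those of Section \ref{sec:exII}, since $Z$ is a point. After them the defect is zero, and the base contains $\mathbb A^r$ with coordinates $x_i/s$. The dimension of the stabiliser at a point of $\mathbb A^r$ is the number of its vanishing coordinates, so all of $0,\dots,r$ occur. Each further step is an isomorphism over $Z\setminus Z^{\max}$, and so removes only the largest of these values. Exactly $r$ further steps are needed.

\section{Reduced centres}\label{sec:red}

In this section we prove Theorem \ref{thm:C}. The example is a loop among non-normal toric varieties. Toric loops were used in a similar way for Nash blow-ups in \cite{CDLL24}.

\subsection{Translation into ideals}

Let $R$ be the coordinate ring of an affine variety $S$, and let $I=\langle g_1,\dots,g_k\rangle$ be a non-zero proper ideal. Let $\Ga$ have weight one and act on
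\[
A=R[f_1,\dots,f_k],\qquad\deg f_i=1,\qquad f_i\mapsto f_i+ug_i .
\]
The points of $\mathbb V(I)\subseteq Z$ are fixed, and all other points of $Z$ have trivial stabiliser. The reduced centre therefore has ideal $J=\sqrt I+A_{>0}$. For $0\ne a\in\sqrt I$ we have
\[
A[J/a]=R[\sqrt I/a][f_1/a,\dots,f_k/a].
\]
This is the same construction, applied to the pair
\begin{equation}\label{eq:move}
(R',I')=\big(R[\sqrt I/a],\ a^{-1}IR'\big).
\end{equation}
The operation \eqref{eq:move} commutes with localisation and with taking the product with a torus. It therefore suffices to find, up to these two operations, an infinite chain of such moves which starts from a polynomial ring and never reaches the unit ideal.

\subsection{A loop of monomial algebras}

Let $x_1,\dots,x_{10},y_1,\dots,y_{10}$ be a basis of a $\mathbb Q$-vector space, written multiplicatively. We call it a \emph{frame}. Put
\[
\xi=(x_1\cdots x_{10})^{1/10},\qquad\eta=(y_1\cdots y_{10})^{1/10}.
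\]
Let $\Gamma_-$ be the monoid generated by
\begin{equation}\label{eq:gens}
x_i,\qquad y_i,\qquad\eta x_i,\qquad\xi\eta y_i,\qquad\xi^2\eta,\qquad\xi\eta^3\qquad(1\leq i\leq10).
\end{equation}
Let $\Gamma_+$ be the monoid generated by $\Gamma_-$ and
\[
\Sigma:=\{\xi^\alpha\eta^\beta:\ \alpha,\beta\in\mathbb Z,\ \alpha\geq0,\ \beta\geq1,\ \alpha+2\beta\geq12\}.
\]
We call a pair $(\Bbbk[\Gamma],\langle h\rangle)$ \emph{admissible} if, for some frame, $\Gamma$ is a monoid with
\[
\Gamma_-\subseteq\Gamma\subseteq\Gamma_+\qquad\text{and}\qquad h\in\xi^3\eta^4\,\Gamma .
\]
Note that $\xi^3\eta^4=\xi^2\eta\cdot\xi\eta^3\in\Gamma$. The exponents of the elements of $\Gamma$ with respect to the frame lie in $\frac1{10}\mathbb N$. So $\Bbbk[\Gamma]$ is a domain, finite over $\Bbbk[x_i,y_i]$, and $h$ is not a unit.

\begin{lemma}\label{lem:loop}
For an admissible pair, $a=\xi^2\eta$ lies in $\sqrt{\langle h\rangle}$, and the move \eqref{eq:move} with this $a$ gives an admissible pair.
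\end{lemma}
\begin{proof}
Call a monomial \emph{positive} if all its twenty exponents are positive. The positive monomials of $\Gamma$ span an intersection of twenty prime ideals, and this intersection contains $h$. If $g\in\Gamma$ is positive, then $g^{10k}/h^{10}$ has non-negative integer exponents for large $k$, so it lies in $\Gamma$. Hence $\sqrt{\langle h\rangle}$ is spanned by the positive monomials of $\Gamma$, and it contains $a$. The move gives $(\Bbbk[\Gamma'],\langle h/a\rangle)$, where $\Gamma'$ is generated by $\Gamma$ and the quotients $g/a$ with $g\in\Gamma$ positive.

Take the new frame $x_i'=y_i/\xi$, $y_i'=x_i$. Then $\xi'=\eta/\xi$ and $\eta'=\xi$. The generators \eqref{eq:gens} for this frame are
\begin{equation}\label{eq:table}
\begin{aligned}
x_i'&=\xi\eta y_i/a,&\qquad y_i'&=x_i,&\qquad\eta'x_i'&=y_i,\\
\xi'\eta'y_i'&=\eta x_i,&\xi'^2\eta'&=\xi\eta^3/a,&\xi'\eta'^3&=a .
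\end{aligned}
\end{equation}
This shows that $\Gamma_-\subseteq\Gamma_-'\subseteq\Gamma'$. Also $\xi^3\eta^4/a=\xi'^3\eta'^4$, so $h/a\in\xi'^3\eta'^4\,\Gamma'$.

It remains to prove $\Gamma'\subseteq\Gamma_+'$. From $\xi^\alpha\eta^\beta=\xi'^\beta\eta'^{\alpha+\beta}$ we get $\Sigma\subseteq\Sigma'$, and so $\Gamma_+\subseteq\Gamma'_+$. We claim that each positive $g\in\Gamma_+$ is divisible in $\Gamma_+$ by one of
\begin{equation}\label{eq:pos}
\xi\eta y_i,\qquad\xi^2\eta,\qquad\xi\eta^3,\qquad\xi^\alpha\eta^\beta\in\Sigma\ \text{ with }\alpha\geq1 .
\end{equation}
Write $g$ as a product of generators, and suppose that none of them is in \eqref{eq:pos}. Then the factors have the forms $x_i$, $y_i$, $\eta x_i$ and $\eta^\beta$. Since the $x$-exponents are positive, $x_i$ or $\eta x_i$ occurs for each $i$. Since the $y$-exponents are positive, either all $y_i$ occur or some factor involves $\eta$. So some of the factors multiply to $\xi^{10}\eta^\beta$ with $\beta\geq1$. This element is in $\Sigma$, which proves the claim.

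It now suffices to divide the elements \eqref{eq:pos} by $a$. The first three give elements of $\Gamma_-'$ by \eqref{eq:table}. For the last,
\[
\xi^\alpha\eta^\beta/a=\xi'^{\,\beta-1}\eta'^{\,\alpha+\beta-3}.
\]
Here $\beta-1\geq0$, and $2(\alpha+\beta)\geq13$ gives $\alpha+\beta-3\geq1$. Moreover $2(2\alpha+3\beta)=3(\alpha+2\beta)+\alpha\geq37$, so $2\alpha+3\beta\geq19$ and
\[
(\beta-1)+2(\alpha+\beta-3)=2\alpha+3\beta-7\geq12 .
\]
Thus the quotient lies in $\Sigma'$.
\end{proof}

\subsection{Entering the loop from an affine space}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Fix a frame. The group generated by $\Gamma_-$ is free of rank twenty, and it is generated by the twenty elements
\[
x_1,\dots,x_9,\quad y_1,\dots,y_9,\quad\eta x_1,\quad\xi\eta y_1
\]
of $\Gamma_-$. They therefore form a basis, which we denote by $\tau_1,\dots,\tau_{20}$. Let $G$ consist of $1$ and the elements \eqref{eq:gens}. Put $h=(\tau_1\cdots\tau_{20})^k$, with $k\geq1$ so large that $h/(\xi^3\eta^4)$ and all elements of $hG$ have non-negative exponents in the $\tau_l$. Then $(\Bbbk[\Gamma_-],\langle h\rangle)$ is admissible.

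Choose $L$ larger than every $\tau$-exponent that occurs in $hG$. Let $R$ be the polynomial ring in variables $\tau_{l,j}$, for $1\leq l\leq20$ and $1\leq j\leq L$. Let $\mathfrak r\subseteq R$ be generated by all squarefree monomials which the substitution $\tau_{l,j}\mapsto\tau_l$ sends into $hG$. Every element of $hG$ arises in this way. The ideal $\mathfrak r$ is radical, and we put $I=\mathfrak r^2$.

Let $a\in\mathfrak r$ be a squarefree monomial that is sent to $h$. The move \eqref{eq:move} gives $(R[\mathfrak r/a],\langle a\rangle)$. This ring contains $\tau_{l,j}/\tau_{l,j'}$ whenever $\tau_{l,j'}$ divides $a$ and $\tau_{l,j}$ does not. Invert these ratios. Since $0<k<L$, all ratios $\tau_{l,j}/\tau_{l,1}$ become units. Identifying $\tau_{l,1}$ with $\tau_l$, we obtain the ring
\[
\Bbbk[\Gamma_-]\big[(\tau_{l,j}/\tau_{l,1})^{\pm1}:\ 1\leq l\leq20,\ 2\leq j\leq L\big],
\]
in which $\langle a\rangle=\langle h\rangle$. This is the product of an admissible pair with a torus, and Lemma \ref{lem:loop} continues the chain indefinitely.

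So for the cone attached to $(R,I)$, every stage of the procedure has a point fixed by $\Ga$, while the generic stabiliser is trivial. The stabilisers never become flat.
\end{proof}

\appendix
\section{Freeness over orbit algebras}

The argument below is that of Milnor and Moore for connected graded Hopf algebras \cite[Section 4]{MM65}, carried out over a graded base ring.

\begin{proof}[Proof of Proposition \ref{prop:free}]
Write $P=T[U]$, $F=F_B$ and $\mathfrak m=\Bbbk[U]_{>0}\otimes T$. All modules below are non-negatively graded, and their graded pieces are finite over $T_0$.

First, $F$ is projective over $T$. Indeed, $F/T_{>0}F$ is flat over $T_0$ with finite pieces, hence projective. A graded section gives a surjection $T\otimes_{T_0}(F/T_{>0}F)\to F$. As $F$ is flat, its kernel vanishes modulo $T_{>0}$, and so is zero.

Let $q:P\to F$ be the projection. We have $F=T\oplus q(\mathfrak m)$, so there is a graded $T$-linear section $s$ of $q$ with $s(1)=1$. Define
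\[
\mu:B\otimes_TF\to P,\qquad b\otimes f\mapsto b\,s(f).
\]
This map is surjective modulo $B^+$, which lies in positive degrees. So $\mu$ is surjective.

For injectivity, consider the ring homomorphism $\rho=(1\otimes q)\Delta:P\to P\otimes_TF$. We have $\Delta(B)\subseteq\Bbbk[U]\otimes B$, and $q|_B$ is evaluation at the identity. Hence $\rho(b)=b\otimes1$ for $b\in B$. The $P$-linear map
\[
\theta:P\otimes_TF\to P\otimes_TF,\qquad p\otimes f\mapsto(p\otimes1)\,\rho(s(f)),
\]
is the identity modulo $\mathfrak m$, by the counit axiom. So it is surjective. In each degree it is a surjective endomorphism of a finite $T_0$-module, and it is therefore bijective.

Now $\rho\mu$ is the composite of $B\otimes_TF\to P\otimes_TF$ with $\theta$, and the first of these maps is injective because $F$ is flat. Thus $\mu$ is an isomorphism. The remaining claims follow, since $F$ is flat and contains $T\cdot1$ as a direct summand.
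\end{proof}

\begin{thebibliography}{BDHK18}

\bibitem[BDHK16]{BDHK16}
G.~B\'erczi, B.~Doran, T.~Hawes and F.~Kirwan, \emph{Projective completions of graded unipotent quotients}, arXiv:1607.04181.

\bibitem[BDHK18]{BDHK18}
G.~B\'erczi, B.~Doran, T.~Hawes and F.~Kirwan, \emph{Geometric invariant theory for graded unipotent groups and applications}, J. Topol. \textbf{11} (2018), 826--855.

\bibitem[BLR90]{BLR90}
S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[CDLL24]{CDLL24}
F.~Castillo, D.~Duarte, M.~Leyton-\'Alvarez and A.~Liendo, \emph{Nash blowup fails to resolve singularities in dimensions four and higher}, arXiv:2409.19767.

\bibitem[CM26]{CM26}
G.~Cooper and L.~Modin, \emph{Intrinsic non-reductive geometric invariant theory and moduli spaces of principal bundles with non-reductive structure groups}, arXiv:2610.38837.

\bibitem[ER21]{ER21}
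D.~Edidin and D.~Rydh, \emph{Canonical reduction of stabilizers for Artin stacks with good moduli spaces}, Duke Math. J. \textbf{170} (2021), 827--880.

\bibitem[Ham21]{Ham21}
E.~Hamilton, \emph{Smoothness of non-reductive fixed point sets and cohomology of non-reductive GIT quotients}, arXiv:2105.03449.

\bibitem[HHJ26]{HHJ26}
E.~Hamilton, V.~Hoskins and J.~Jackson, \emph{Relative geometric invariant theory: reductive and non-reductive}, arXiv:2609.05942.

\bibitem[HL11]{HL11}
Y.~Hu and J.~Li, \emph{Derived resolution property for stacks, Euler classes and applications}, Math. Res. Lett. \textbf{18} (2011), 677--690.

\bibitem[Kir85]{Kir85}
F.~Kirwan, \emph{Partial desingularisations of quotients of nonsingular varieties and their Betti numbers}, Ann. of Math. \textbf{122} (1985), 41--85.

\bibitem[Kol07]{Kol07}
J.~Koll\'ar, \emph{Lectures on resolution of singularities}, Ann. of Math. Stud. 166, Princeton University Press, 2007.

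\bibitem[MM65]{MM65}
J.~Milnor and J.~Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. \textbf{81} (1965), 211--264.

\bibitem[Mod25]{Mod25}
L.~Modin, \emph{Moduli spaces for $\Theta$-strata and non-reductive quotients}, arXiv:2505.22812.

\bibitem[Qia22]{Qia22}
Y.~Qiao, \emph{GIT for actions of graded unipotent groups on algebraic $\Bbbk$-schemes}, arXiv:2204.13884.

\bibitem[Qia24]{Qia24}
Y.~Qiao, \emph{Geometric invariant theory for graded additive groups}, arXiv preprint, April 2024.

\end{thebibliography}
\end{document}
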